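\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}

\title{A Short Proof of the Polynomial-Time\\ Sixth-Power Excluded Grid Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hajiaghayi~\cite{H26} recently proved that a $g\times g$ grid minor can be found in randomized polynomial time in any graph of treewidth at least $g^6$ times a polylogarithmic factor. We give a short proof of this theorem, with the explicit threshold $O(g^6\log^{17}g)$. The only results quoted are Menger's theorem, the cut-matching game, and the algorithmic local lemma. In particular, we rely on no earlier grid theorem, path-of-sets construction, or treewidth sparsifier.

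We play the cut-matching game once, answering each cut by a linkage that adds a minimal set of new vertices. If few pairs of the resulting paths intersect, random routes form the grid. If many pairs intersect, a pigeonhole argument finds many highly connected clusters arranged along one linkage, and the grid is built from a chain of these clusters.
\end{abstract}

\section{Introduction}\label{sec:intro}

Why must a graph of large treewidth contain a large grid? Write $f(g)$ for the smallest treewidth that guarantees a $g\times g$ grid minor. The existence of this number is the excluded grid theorem of Robertson and Seymour~\cite{RS86}, and its size governs algorithmic applications such as bidimensionality~\cite{DH05}. Polynomial bounds on $f$ have been known for over a decade, but their proofs are long. We give a short proof that is algorithmic and attains the best known exponent.

\paragraph{The known bounds.}
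The best lower bound is $\Omega(g^2\log g)$~\cite{RST94}. After the exponential upper bounds of~\cite{RST94,DJGT99,LS15}, Chekuri and Chuzhoy~\cite{CC16} reached exponent $98$ with a polynomial-time algorithm. Existence proofs brought the exponent down to $19$~\cite{Chuzhoy16} and to $9$~\cite{CT21}, and Bonnet announced $8$ (see~\cite{H26}). Hajiaghayi~\cite{H26} then obtained exponent $6$ together with a polynomial-time algorithm. We reprove his theorem in the following form.

\begin{theorem}[Polynomial-time sixth-power excluded grid theorem]\label{thm:main}
For some absolute constant $C$, there is a randomized algorithm that takes a graph $G$ and an integer $g\ge2$, stops within $(|V(G)|+|E(G)|+g)^{O(1)}$ steps, and has the following property. Whenever
\[
 \tw(G)\ge Cg^6\bigl(\log_2(g+2)\bigr)^{17},
\]
it outputs a model of the $g\times g$ grid in $G$ with probability at least $2/3$. The exponent in the running time is absolute. Any model is checked before it is output, so on such inputs repetition finds a model in expected polynomial time.
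\end{theorem}

The proof in~\cite{H26} starts from the degree-three sparsifier~\cite{CC15} and from the path-of-sets theorem of~\cite{CC16}, which is the main part of the first polynomial grid theorem. It goes on to use a routing hierarchy~\cite{BKR03}, approximate sparsest cuts, well-linkedness boosting, flow trimming, weighted separators, and crossbars. None of these is needed here. The logarithmic exponent also falls, from more than $195$ to $17$.

\paragraph{The local theorem.}
Our main step concerns linkages that are chosen one after another, each adding as little as possible to its predecessors.

\begin{definition}\label{def:frugal}
For $j=1,\dots,r$, let $\cP_j$ consist of $N$ disjoint paths from $A_j$ to $B_j$ in $G$, where $|A_j|=|B_j|=N$. Let $V_j$ be the set of vertices used by $\cP_1,\dots,\cP_j$, and let $V_0=\varnothing$. The sequence is \emph{frugal} if, for each $j$, any $N$ disjoint $A_j$--$B_j$ paths in $G[V_j]$ together cover $V_j\setminus V_{j-1}$. A \emph{contact} is an unordered pair of intersecting paths from two different linkages.
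\end{definition}

\begin{theorem}[Many contacts force a grid]\label{thm:dense}
There is an absolute integer $C_0\ge1$ such that the following holds for all $g,r,N\ge2$, with $L=\lceil\log_2(rN)\rceil$. Given a frugal sequence of $r$ linkages of $N$ paths each that has at least $C_0g^4r^7L^3N$ contacts, one can find a $g\times g$ grid minor in deterministic polynomial time.
\end{theorem}

\paragraph{Sources of the ideas.}
Minimal linkages appear already in~\cite{RST94,DJGT99}, and they are combined with the cut-matching game in~\cite{CC15}. Sweeping a minimal linkage by separators comes from~\cite{RS09,CT21}. From~\cite{H26} we take the idea of attaching clusters to rows at dyadically chosen frontiers and then chaining them by a count. Lemma~\ref{lem:chain} is a directed variant of the ordered routing lemma there, and it begins with the same reduction. The distinction between sparse and dense intersections goes back to Reed and Wood~\cite{RW12}. It also drives the recent polynomial bound for directed grids~\cite{CILNS26}, which uses Mader's theorem and a related notion of time; we borrow the word \emph{clock} from that paper. Section~\ref{sec:sparse} is the sampling argument of Korhonen and Lokshtanov~\cite{KL24}. Section~\ref{sec:grid} adapts the grid extraction of Leaf and Seymour~\cite{LS15} and of~\cite[Section~3]{CC16}.

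What we believe to be new is the treatment of all $r$ linkages at once in Lemma~\ref{lem:clusters}, with clusters that may overlap, and the path count in Lemma~\ref{lem:chain}.

\paragraph{Organization.}
Section~\ref{sec:approach} outlines the argument and Section~\ref{sec:prelim} states the tools. Section~\ref{sec:game} constructs the linkages, and Section~\ref{sec:sparse} treats the case of few contacts. Sections~\ref{sec:clusters}--\ref{sec:grid} treat the case of many contacts. The parameters are fixed and both theorems are proved in Section~\ref{sec:parameters}.

\section{Our approach and techniques}\label{sec:approach}

We ignore logarithmic factors in this section.

\subsection{Few contacts or many}

Large treewidth lets us answer every round of the cut-matching game on some set of $2N$ terminals by $N$ disjoint paths. The answers connect any two terminals by a random route. If an average path has $D$ contacts, two independent routes collide with probability about $D/N$. The local lemma then embeds a grid when $N\ge g^2D$. Theorem~\ref{thm:dense} handles $D\ge g^4$, so $N=g^6$ covers both cases.

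\subsection{One pigeonhole for all the linkages}

A single minimal linkage can be swept by separators of size $N$. The obstacle with several linkages is that rerouting one of them may spoil the minimality of another. Earlier proofs avoid this by placing the linkages in disjoint parts of the graph, and constructing those parts is expensive.

We never reroute. Frugality gives a sweep of $G[V_j]$ that passes through the vertices new in round $j$. We cut all paths into pieces with about $g^2$ contacts each. A piece is labelled by the last round whose sweep meets it, and by the largest power of two dividing a time at which this happens. There are only polylogarithmically many labels, so one label is the larger one for a good fraction of the contacts. This label selects one linkage, whose paths we call rows, and divides its sweep into windows. Mader's theorem then produces many clusters. Each lies in one window and is attached to about $g^2$ rows.

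\subsection{From clusters to the grid}

An average row is attached to about $g^2$ clusters. Counting forward paths gives a chain of about $g^2$ clusters, with about $g^2$ forward connections between consecutive ones. Menger's theorem turns the chain into a weak form of a path-of-sets system. Every second set of this system either contains the grid or supplies one of its vertical edges.

\section{Preliminaries and external ingredients}\label{sec:prelim}

Graphs are finite and simple, digraphs may have parallel arcs, and logarithms are to base two. An \emph{$A$--$B$ linkage of order $k$} is a family of $k$ vertex-disjoint paths that start in $A$ and end in $B$; a path may be a single vertex. A vertex set is \emph{connected} if it induces a connected subgraph. A \emph{grid} means a model of the $g\times g$ grid, that is, disjoint connected branch sets with the required adjacencies. In a connected graph, disjoint connected sets can be \emph{extended to a partition} into connected sets by repeatedly adding an unused neighbor to one of them.

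We use Menger's theorem for vertex-disjoint paths in graphs and digraphs, and for arc-disjoint paths in digraphs. The paths and the separators are computed by maximum flow.

\paragraph{The cut-matching game.}
Fix a set $T$ of $2N$ terminals. In each round the cut player splits $T$ into two halves, and the opponent answers with a perfect matching between the halves. After $r$ rounds, consider the walk $x_0,\dots,x_r$ in which a fair coin decides whether $x_j$ equals $x_{j-1}$ or its partner in the $j$th matching. The matchings are \emph{mixing} if, for all $x,y\in T$, the walk from $x$ ends at $y$ with probability at least $1/(4N)$. This can be tested by multiplying $r$ matrices.

\begin{theorem}[Khandekar, Rao, and Vazirani~\cite{KRV09}]\label{thm:krv}
There are an absolute integer $c\ge1$ and a randomized polynomial-time cut player such that, against any opponent, the first $r(N)=c\lceil\log 2N\rceil^2$ matchings are mixing with probability at least $1/2$.
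\end{theorem}

This result is often quoted through its corollary that the union of the matchings is an expander. Mixing is what the potential argument of~\cite{KRV09} establishes.

\begin{theorem}[Moser and Tardos~\cite{MT10}]\label{thm:mt}
Consider finitely many bad events, each determined by some of a finite set of independent random variables. Suppose each event has probability at most $p$ and shares variables with at most $d$ events, itself included, where $d\ge2$ and $\mathrm e\,pd\le1$. Resample the variables of a bad event that holds, until none holds. The expected number of resamplings is at most the number of events.
\end{theorem}

We also need a theorem of Mader~\cite{Mader72}. We recall its standard proof to show that it is algorithmic.

\begin{lemma}[Mader]\label{lem:mader}
Let $\kappa\ge1$ be an integer. In a graph with $m\ge1$ vertices and at least $2\kappa m$ edges, one can find in polynomial time a subgraph of minimum degree greater than $\kappa$ that stays connected after the deletion of any $\kappa$ or fewer vertices.
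\end{lemma}
\begin{proof}
Maintain a subgraph with $v\ge2\kappa$ vertices and more than $2\kappa(v-\kappa)$ edges; these conditions force $v>2\kappa$. If a vertex has degree at most $2\kappa$, delete it. Otherwise, suppose at most $\kappa$ vertices separate the subgraph. The two sides, each taken with the separator, have $v_1,v_2>2\kappa$ vertices, and $(v_1-\kappa)+(v_2-\kappa)\le v-\kappa$. So one side satisfies the conditions, and we pass to it. Stop when neither step applies.
\end{proof}

\section{From treewidth to a frugal sequence}\label{sec:game}

A frugal sequence $\cP_1,\dots,\cP_{j-1}$ can be extended for any pair $A_j,B_j$ joined by a linkage of order $N$. Delete vertices outside $V_{j-1}$, one at a time, as long as such a linkage survives, and take $\cP_j$ in what remains. Call a frugal sequence \emph{mixing} if every $(A_j,B_j)$ is a bisection of one set $T$ and the matchings formed by the ends of the paths are mixing.

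\begin{lemma}\label{lem:game}
Given $G$ and $N\ge2$, one can find in expected polynomial time either a tree decomposition of width less than $3N$, or a mixing frugal sequence of $r(N)$ linkages of order $N$.
\end{lemma}
\begin{proof}
We use the usual recursion for approximating treewidth~\cite{RS95}. A call receives sets $S\subseteq W\subseteq V(G)$ with $|S|<2N$. It either halts the computation with the desired sequence, or returns a tree decomposition of $G[W]$ with bags of size at most $3N$, one of which contains $S$. The first call has $W=V(G)$ and $S=\varnothing$.

If $|W|\le3N$, return a single bag. Otherwise enlarge $S$ to a set $T\subseteq W$ of size $2N$. Play the game on $T$, answering each bisection frugally in $G[W]$. If all rounds are answered and the result is mixing, halt. If all are answered but the result is not mixing, play again. By Theorem~\ref{thm:krv}, the expected number of plays is at most two.

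Suppose a bisection $(A,B)$ cannot be answered. Menger's theorem gives a separation $(W_1,W_2)$ of $G[W]$ with $A\subseteq W_1$ and $B\subseteq W_2$, whose separator $Z=W_1\cap W_2$ has fewer than $N$ vertices. Recurse on $A\cup Z\subseteq W_1$ and on $B\cup Z\subseteq W_2$, and join the two decompositions through the bag $T\cup Z$.

The sets $W_1\setminus(A\cup Z)$ and $W_2\setminus(B\cup Z)$ are disjoint subsets of $W\setminus T$, which is smaller than $W\setminus S$. Hence at most $|V(G)|$ calls play the game.
\end{proof}

\section{Few contacts and random routes}\label{sec:sparse}

\begin{proposition}\label{prop:sparse}
Let $N$ be a power of two, let $D\ge r$, and suppose $N\ge2000g^2D$. Given a mixing frugal sequence of $r$ linkages of order $N$ with at most $DN$ contacts, one can find a grid in expected polynomial time.
\end{proposition}
\begin{proof}
The \emph{route} of a walk $x_0,\dots,x_r$ is the union, over $j$, of the path of $\cP_j$ that has $x_{j-1}$ as an end. It is connected and contains $x_0$ and $x_r$. If $x_0$ is uniform in $T$, then so is each $x_{j-1}$, and each of the $rN$ paths is selected with probability $1/N$.

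Now choose $x,y\in T$ uniformly and independently, and take the walk from $x$ conditioned on ending at $y$. By mixing, every outcome is at most twice as likely as before. So each path is selected with probability at most $2/N$. At most $2DN+rN\le3DN$ ordered pairs of paths intersect, counting equal pairs. Two independent routes of this kind therefore meet with probability at most $12D/N$.

\paragraph{Sampling.}
Let $Q$ be the $g\times g$ grid with every edge subdivided twice, and orient its edges arbitrarily. Give each vertex of $Q$ a uniform terminal. Give each edge of $Q$ a table containing a conditioned walk for every ordered pair of terminals. All these choices are independent. The route of an edge is read from its table at the terminals of its two ends.

For two edges of $Q$ with no common end, the bad event is that their routes meet. It has probability at most $12D/N$. The graph $Q$ has fewer than $6g^2$ edges, and each edge shares an end with at most five edges, itself included. A bad event thus shares variables with at most $60g^2$ events. Since $720\,\mathrm e<2000$, Theorem~\ref{thm:mt} finds a choice with no bad event. A conditioned walk is sampled by rejection, with at most $4N$ attempts in expectation.

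\paragraph{The model.}
For a grid vertex $u$, let $X_u$ be the union of the routes of the edges of $Q$ at $u$. These sets are connected and pairwise disjoint. For a grid edge $uv$, the route of its middle third meets $X_u$ and $X_v$. It avoids all other sets $X_{u'}$ and the routes of all other middle thirds. Take a shortest $X_u$--$X_v$ path in each such route, and then add the interior of that path to $X_u$.
\end{proof}

\section{From many contacts to clusters}\label{sec:clusters}

\subsection{Clocks}

\begin{lemma}\label{lem:clock}
Let $\cP$ be an $A$--$B$ linkage of order $N=|A|=|B|$ in a graph $J$, and call its paths \emph{rows}. Let $Y$ be a set of vertices that lie on every $A$--$B$ linkage of order $N$. One can compute in polynomial time closed intervals $I(v)\subseteq[\frac12,|Y|+\frac12]$ for $v\in V(J)$, with ends in $\mathbb Z+\frac12$, such that:
\begin{enumerate}[label=(\alph*)]
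\item the intervals of adjacent vertices intersect;
\item along a row, each interval begins where the previous one ends;
\item $I(v)$ contains an integer if $v\in Y$, and contains none if $v$ is on no row.
\end{enumerate}
\end{lemma}
\begin{proof}
For $y\in Y$, Menger's theorem in $J-y$ gives a set $S_y\ni y$ of at most $N$ vertices that meets every $A$--$B$ path of $J$. It consists of exactly one vertex from each row. Say that $v$ is \emph{beyond} $S_y$ if $v\notin S_y$ and every path from $A$ to $v$ meets $S_y$. Put
\[
 a(v)=|\{y: v\text{ is beyond }S_y\}|,\qquad b(v)=a(v)+|\{y:v\in S_y\}|,
\]
and $I(v)=[a(v)+\frac12,\,b(v)+\frac12]$. A neighbor of a vertex beyond $S_y$ is beyond $S_y$ or in it. Hence $a(u)\le b(v)$ whenever $u$ and $v$ are adjacent, which gives (a). The vertices of a row that are beyond $S_y$ are exactly those after its vertex in $S_y$, which gives (b). Finally, $b(v)>a(v)$ exactly when $v$ lies in some $S_y$, which gives (c).
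\end{proof}

We call $I$ a \emph{clock}. By (b) and (c), distinct vertices whose intervals contain the same integer lie on distinct rows. For an integer $h\ge0$, an \emph{$h$-window} is an open interval between consecutive multiples of $2^{h+1}$. Its center is the only multiple of $2^h$ in it. A vertex set \emph{lies in} a window if the intervals of all its vertices do. By (a), a connected set whose intervals contain no multiple of $2^{h+1}$ lies in a single $h$-window.

\subsection{Pieces, levels, and clusters}

\begin{lemma}\label{lem:clusters}
Let $r,N,H,\ell\ge2$ be integers and $L=\lceil\log(rN)\rceil$. Suppose a frugal sequence of $r$ linkages of order $N$ has $M\ge432r^4L^3H\ell N$ contacts. In polynomial time one can find:
\begin{itemize}
\item an index $j$, a clock for $\cP_j$ in $G[V_j]$, and an integer $h\ge0$;
\item a family of paths, called \emph{pieces}, with every vertex on at most $r$ of them;
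\item at least $\ell NL/H$ sets of pieces in $G[V_j]$, called \emph{clusters}.
\end{itemize}
They have the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each cluster lies in one $h$-window.
\item Each cluster has $H$ \emph{ports}, which are vertices whose intervals contain the center of its window. Each port lies on a designated piece of the cluster, its \emph{handle}. Over all clusters, the ports are distinct and the handles are distinct.
\item For each cluster and each set $Z$ of at most $H$ vertices, the pieces of the cluster that avoid $Z$ have a nonempty connected union, called its \emph{core}.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\kappa=rH$, $\Lambda=3rL$, and $\Delta=12\kappa\Lambda$. The hypothesis then reads $M\ge4\Lambda\Delta r\cdot\ell NL$.

\paragraph{Pieces.}
For each contact, choose a common vertex of its two paths and put a mark on both paths there. A path has fewer than $r$ marks at any one vertex. Cut each path greedily into disjoint subpaths, ending a subpath as soon as it carries at least $\Delta$ marks. These are the pieces; we regard pieces of different paths as distinct. Each carries at most $2\Delta$ marks, and their number $m$ satisfies
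\[
 m\le rN+2M/\Delta\le3M/\Delta .
\]
Also $m\le(rN)^2$, because $2M\le(rN)^2$. Let $\Gamma$ be the graph on the pieces in which each contact joins the two pieces carrying its marks. It is simple, has $M$ edges, and has maximum degree at most $2\Delta$. Adjacent pieces intersect.

\paragraph{Levels.}
For each $j$, form $Y_j$ by choosing a vertex of $V_j\setminus V_{j-1}$ from every piece that is contained in $V_j$ but not in $V_{j-1}$. By frugality, Lemma~\ref{lem:clock} applies to $\cP_j$ and $Y_j$ in $G[V_j]$. Let $I_j$ be the resulting clock.

A piece is \emph{active at $(j,h)$}, for an integer $h\ge0$, if it has a vertex $v\in V_j$ such that $I_j(v)$ contains a multiple of $2^h$. If $j$ is the first index for which $V_j$ contains the piece, then the piece is active at $(j,0)$. Define the \emph{level} of a piece as the lexicographically largest pair at which it is active. Since $2^h\le|Y_j|\le m$ for such a pair, there are at most $r(1+2L)\le\Lambda$ levels.

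The point of the definition is that a piece of level at most $(j,h)$ is contained in $V_j$ and is not active at $(j,h+1)$. It therefore lies in one $h$-window of $I_j$.

Give each edge of $\Gamma$ the larger of the levels of its ends. Some level $(j,h)$ is given to at least $M/\Lambda$ edges. Let $\Gamma'$ consist of these edges and their ends. The union of the pieces in any connected subgraph of $\Gamma'$ lies in one $h$-window. Call a piece \emph{top} if its level is exactly $(j,h)$. Every edge of $\Gamma'$ has a top end. On each top piece, fix an \emph{anchor}: a vertex whose interval contains a multiple of $2^h$, necessarily the center of its window.

\paragraph{Clusters.}
While $\Gamma'$ has at least $2\kappa m$ edges, take a subgraph given by Lemma~\ref{lem:mader}, and let its pieces form a cluster. Property (i) holds, and so does (iii), since $Z$ meets at most $rH=\kappa$ pieces.

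The cluster has more than $\kappa$ top pieces: either all its pieces are top, or one of them has more than $\kappa$ neighbors, all top. Their anchors include at least $\kappa/r=H$ distinct vertices. Choose $H$ of these as ports, and give each a handle in the cluster that is anchored at it. Now delete from $\Gamma'$ all top pieces anchored at these ports, and repeat. This deletion ensures (ii). The other pieces remain available for later clusters.

One step deletes at most $rH$ pieces, hence at most $2\Delta rH$ edges. We start with at least $M/\Lambda$ edges and finish with fewer than $2\kappa m\le6\kappa M/\Delta=M/(2\Lambda)$. The number of clusters is therefore at least $M/(4\Lambda\Delta rH)\ge\ell NL/H$.
\end{proof}

\section{Ordered routing}\label{sec:routing}

\subsection{A chain of clusters}

Let $R_1,\dots,R_n$ be $H$-element subsets of an $N$-element set, where $H\ge2$ is even and $N\ge2$. Form an acyclic digraph $F$ on $\{1,\dots,n\}$ as follows. For each element, list the indices of the sets containing it in increasing order, and add an arc from each index to the next. Write $a\prec b$ if $a<b$ and $F$ has $H/2$ arc-disjoint directed paths from $a$ to $b$.

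\begin{lemma}\label{lem:chain}
If $\ell\ge2$ and $nH\ge\ell N\log N$, then there is a chain $a_1\prec a_2\prec\dots\prec a_\ell$, and it can be found in polynomial time.
\end{lemma}
\begin{proof}
The relation and a longest chain are computed by maximum flow and dynamic programming. Suppose every chain has fewer than $\ell$ members. Classify the indices by the length of the longest chain ending at them. Some class has more than $(N\log N)/H$ members, and no two of them are related. Keep only this subsequence of the sets. The arcs of its digraph expand to arc-disjoint directed paths of $F$, so still no two indices are related. It thus suffices to prove that $nH\le N\log N$ when $\prec$ is empty.

Let $z(a,b)$ be the sum of $(2/H)^{|E(P)|}$ over all directed paths $P$ from $a$ to $b$, so that $z(a,a)=1$. We show by induction on $b-a$ that $z(a,b)\le1$. For $a<b$, Menger's theorem gives a set $S$ of fewer than $H/2$ arcs meeting all these paths. We may assume that $a\le x<y\le b$ for each arc $xy\in S$. Then
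\[
 z(a,b)\le\sum_{xy\in S}z(a,x)\cdot\frac2H\cdot z(y,b)\le1 .
\]

Now give each of the $N$ elements weight one. For $b=1,\dots,n$ in turn, replace every weight in $R_b$ by $\omega_b$, defined as twice the current average weight in $R_b$. If $\phi_b$ elements occur for the first time in $R_b$, then $\omega_b=\frac2H\bigl(\phi_b+\sum_{\text{arcs }ab}\omega_a\bigr)$. Unrolling this recurrence gives
\[
 \omega_b=\frac2H\sum_{a\le b}\phi_a\,z(a,b)\le\frac{2N}H\le N .
\]
On the other hand, by the inequality of arithmetic and geometric means, each step multiplies the product of all weights by at least $2^H$. Hence $2^{nH}\le N^N$.
\end{proof}

\subsection{Corridors}

The following weak form of a path-of-sets system is enough for us.

\begin{definition}\label{def:corridor}
A \emph{$\beta$-corridor} of width $w$ and length $\ell$ consists of disjoint vertex sets $U_1,\dots,U_\ell$ and $w$ disjoint paths. Each path is the concatenation of $\ell$ nonempty subpaths, its \emph{segments}, with the $i$th segment inside $U_i$. For every $i$ and every $Z\subseteq U_i$ with $|Z|<w$, we require that all but at most $\beta|Z|$ of the $w$ segments in $U_i$ lie in one component of $G[U_i]-Z$.
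\end{definition}

\begin{proposition}\label{prop:corridor}
Under the hypotheses of Lemma~\ref{lem:clusters} with $H=4(r+1)w$, one can find an $(r+2)$-corridor of width $w$ and length $\ell$ in polynomial time.
\end{proposition}
\begin{proof}
Order the clusters by their windows, breaking ties arbitrarily. Associate with each cluster the set of rows of $\cP_j$ that contain its ports. Ports in the same window lie on different rows. So each set has $H$ elements, and every arc of the digraph $F$ leads to a strictly later window. Lemma~\ref{lem:chain} gives clusters $\cK_1\prec\dots\prec\cK_\ell$.

Let $s_i$ be the left end of the window of $\cK_i$, put $s_{\ell+1}=\infty$, and define
\[
 U_i=\{v\in V_j: s_i<\min I_j(v)<s_{i+1}\}.
\]
Then $U_i$ contains $\cK_i$. Each row meets these sets in consecutive, possibly empty, subpaths. The \emph{entries} of $U_i$ are the first vertices in $U_i$ of the $H$ rows of $\cK_i$. Form a digraph $\vec G$ by taking the edges inside each $U_i$ in both directions, and the edges from $U_i$ to the entries of $U_{i+1}$ in the forward direction only. Let $Z$ be any set of fewer than $w$ vertices. We make two claims.

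\emph{First, all but at most $(r+1)|Z|$ entries of $U_i$ are joined to the core of $\cK_i$ in $G[U_i]-Z$.} Indeed, an entry leads along its row to a port, and from there into the handle. A vertex of $Z$ lies on at most one row and at most $r$ handles.

\emph{Second, $\vec G-Z$ has a path from the core of $\cK_i$ to the core of $\cK_{i+1}$.} An arc of $F$ corresponds to the subpath of a row between two consecutive ports. Its \emph{trace} is this subpath together with the two handles. A vertex lies on at most two such subpaths and at most $r$ handles, and each handle belongs to at most two traces. So $Z$ meets fewer than $(2r+2)w=H/2$ traces. Some directed path of $F$ from $\cK_i$ to $\cK_{i+1}$ therefore has all its traces disjoint from $Z$, and these traces join the cores of its successive clusters. Because windows increase along the path, all its clusters and traces except the last lie in $U_i$. The last trace follows a row of $\cK_{i+1}$, so it passes from $U_i$ into $U_{i+1}$ at an entry. This proves the second claim.

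Since $(r+1)|Z|<H$, the claims show that $Z$ does not separate the entries of $U_1$ from $U_\ell$ in $\vec G$. Menger's theorem gives $w$ disjoint directed paths between these sets. Each passes through $U_1,\dots,U_\ell$ in order, and each of its segments starts at an entry. A set $Z$ meets at most $|Z|$ of the segments in $U_i$. The first claim now gives the corridor condition with $\beta=r+2$.
\end{proof}

\section{Grid extraction}\label{sec:grid}

\subsection{A cross or a grid}

\begin{lemma}\label{lem:cross}
Suppose a graph has an $A$--$B$ linkage and an $A'$--$B'$ linkage, both of order $g$. In polynomial time one can find either a grid or a \emph{cross}, that is, an $A$--$B$ path and an $A'$--$B'$ path that are disjoint.
\end{lemma}
\begin{proof}
Call the paths of the two linkages rows and columns. Keep only their union, and shrink the four terminal sets to the sets of ends. If at any time a row misses a column, we have a cross. Otherwise apply the first of the following reductions that is possible, and repeat.
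\begin{enumerate}
\item Contract an edge that lies on both linkages, or that has an end lying on only one.
\item If an $A$--$B$ linkage of order $g$ omits a row edge, take it as the new rows and again keep only the union. Treat the columns likewise.
\end{enumerate}
Both linkages survive, the number of edges falls, and a cross or grid in the reduced graph lifts back. At the end, every vertex lies on a row and on a column, every edge lies on just one of them, and neither linkage can avoid any of its edges. In particular, rows and columns are induced paths. Moreover,
\begin{itemize}
\item[$(*)$] if $u$ precedes $u'$ on one row and $v$ precedes $v'$ on another, then $uv'$ and $u'v$ are not both edges.
\end{itemize}
Otherwise we could exchange the tails of the two rows and omit a row edge.

Take a shortest sequence of rows $P_1,\dots,P_s$ such that $P_1$ meets $A'$, $P_s$ meets $B'$, and consecutive rows are adjacent. If $s<g$, their union contains an $A'$--$B'$ path that misses a row, and we have a cross. So let $s=g$. By minimality, all columns start on $P_1$ and end on $P_g$, and every column edge joins consecutive rows.

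Suppose some column steps backward. At its first backward step it has consecutive vertices $x\in P_i$, $y\in P_{i+1}$, $z\in P_i$. Among all such triples on all columns, choose one with $i$ least. The column is induced, so some vertex $u$ lies strictly between $x$ and $z$ on $P_i$. By $(*)$, the only possible neighbor of $u$ on $P_{i+1}$ is $y$, and the two column edges at $y$ are already $xy$ and $yz$. As $i<g$, the column of $u$ continues after $u$, necessarily to $P_{i-1}$. Then $i>1$, so $u$ also has a predecessor on its column, again on $P_{i-1}$. This contradicts the choice of $i$.

Thus every column meets every row exactly once, in order. By $(*)$, the columns appear in the same order on all rows. The reduced graph is the $g\times g$ grid.
\end{proof}

\subsection{Lanes and a hub}

For the rest of this section, $\beta\ge1$ is an integer, $q=\beta g$, and $w=22q^2$.

\begin{lemma}\label{lem:hub}
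Let $U$ be one of the sets of a $\beta$-corridor of width $w$. In polynomial time one can find either a grid, or $q+1$ disjoint connected subsets of $U$, namely $q$ \emph{lanes} and a \emph{hub}, as follows. The hub is adjacent to every lane, and every lane contains the first vertex of some segment and the last vertex of some segment.
\end{lemma}
\begin{proof}
The $w$ segments in $U$ lie in one component of $G[U]$. Extend them to a partition of this component into connected \emph{regions}, and let $J$ be the graph obtained by contracting the regions. Find a spanning tree of $J$ whose number of leaves cannot be increased by exchanging one edge. If it has at least $q$ leaves, take $q$ leaf regions as lanes and the union of the other regions as the hub.

\paragraph{Finding strips.}
Otherwise fewer than $2q$ vertices have tree degree different from two, and the other vertices form fewer than $2q$ paths in the tree. Remove two vertices from each end of each of these paths.

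Every remaining vertex $u$ of these paths has degree two in $J$. For suppose $uv$ is a non-tree edge, and let $u,u_1,u_2,\dots,v$ be the tree path. Replace $u_1u_2$ by $uv$. Then $u_1$ becomes a leaf. If $v=u_2$, no leaf is lost. If $v\ne u_2$, then $u_2$ also becomes a leaf, and only $v$ can cease to be one. In both cases the number of leaves increases, a contradiction.

Cut what remains of the paths into \emph{strips} of $6q$ consecutive vertices. Fewer than $2q+2q(6q+3)\le16q^2$ vertices of $J$ are left outside the strips, so there are at least $q$ strips. Keep $q$ of them.

\paragraph{One lane from each strip.}
Let a strip have regions $X_1,\dots,X_{6q}$, and consider the two blocks
\[
 X_2\cup\dots\cup X_{g+1}\qquad\text{and}\qquad X_{6q-g}\cup\dots\cup X_{6q-1}.
\]
A \emph{transversal} of a block is a path inside it that starts adjacent to the preceding region and ends adjacent to the following region.

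We claim that one of the two blocks has $g$ disjoint transversals. If not, a set $Z$ of fewer than $2g$ vertices meets all transversals of both. Since the strip consists of vertices of degree two in $J$, the set $Z$ separates, in $G[U]$, the regions between the blocks from the regions outside the strip. Each of these two groups contains at least $2q>\beta|Z|$ segments. This contradicts the corridor condition.

Apply Lemma~\ref{lem:cross} inside that block, to its $g$ segments and the $g$ transversals. If it returns a grid, we are done. Otherwise extend the two paths of the cross to a partition of the block into two connected sets, which are adjacent. One joins a first vertex of a segment to a last vertex of a segment, and we make it a lane. The other contains a transversal, so it still connects the two regions next to the block.

Do this in all $q$ strips. The union of all regions, with the $q$ lanes removed, is connected and adjacent to every lane. It is the hub.
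\end{proof}

\subsection{Assembly}

\begin{proposition}\label{prop:grid}
Given a $\beta$-corridor of width $22\beta^2g^2$ and length $\ell=2g(g-1)+1$, one can find a grid in polynomial time.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:hub} to $U_i$ for each even $i$; we may assume that it always returns lanes and a hub. Form a digraph with $\ell$ layers. An odd layer is $G[U_i]$, with its edges in both directions. An even layer has one node for each lane of $U_i$. Adjacencies between consecutive layers are directed forward.

Let $Z$ be a set of fewer than $g$ nodes, and let $Z_i$ be its part in layer $i$. For odd $i$, let $O_i$ be the component of $G[U_i]-Z_i$ that contains all but at most $\beta|Z_i|$ segments. For even $i$, distinct lanes are adjacent to distinct segments in $U_{i-1}$, and also to distinct segments in $U_{i+1}$. Since
\[
 \beta|Z_{i-1}|+|Z_i|+\beta|Z_{i+1}|<\beta g=q,
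\]
some lane outside $Z$ is adjacent to both $O_{i-1}$ and $O_{i+1}$. So $Z$ does not separate the first layer from the last, and there are disjoint directed paths $P_1,\dots,P_g$ between them. Each uses one lane of every even layer and avoids all hubs.

Divide the $g(g-1)$ even layers into $g$ consecutive groups of $g-1$. Cut each $P_x$ into $g$ consecutive parts, so that the $y$th part contains its lanes in the $y$th group. The branch set of the grid vertex $(x,y)$ is the $y$th part of $P_x$ together with, if $x<g$, the hub of the $x$th layer in the $y$th group. The paths give the horizontal edges. That hub is adjacent to the lanes of both $P_x$ and $P_{x+1}$, which gives the vertical edge from $(x,y)$ to $(x+1,y)$.
\end{proof}

\section{Parameter choices and the algorithm}\label{sec:parameters}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Put
\[
 \beta=r+2,\qquad w=22\beta^2g^2,\qquad \ell=2g(g-1)+1,\qquad H=4(r+1)w .
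\]
Then $H=O(r^3g^2)$, so $432r^4L^3H\ell\le C_0g^4r^7L^3$ for an absolute integer $C_0$. Proposition~\ref{prop:corridor} gives a $\beta$-corridor of width $w$ and length $\ell$, and Proposition~\ref{prop:grid} gives the grid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $N\ge2$, put $r=r(N)$, $L=\lceil\log(rN)\rceil$, and $D=C_0g^4r^7L^3$. Let $N$ be the least power of two with $N\ge2000g^2D$. Since $D=O(g^4\log^{17}N)$, we have $N=O(g^6\log^{17}(g+2))$. Choose $C$ so that the treewidth hypothesis implies $\tw(G)\ge3N$. The algorithm has three steps.
\begin{enumerate}
\item Run Lemma~\ref{lem:game}. If it returns a tree decomposition, report failure.
\item Count the contacts of the resulting sequence. If there are at most $DN$, apply Proposition~\ref{prop:sparse}. Otherwise apply Theorem~\ref{thm:dense}.
\item Check the branch sets and their adjacencies in $G$, and output the model.
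\end{enumerate}
On every input, the expected running time is bounded by a fixed polynomial in $|V(G)|+|E(G)|+g$. If $\tw(G)\ge3N$, the first step cannot report failure, and the algorithm finds a grid. Stop it after three times this polynomial bound. By Markov's inequality, it has finished by then with probability at least $2/3$. Independent repetition needs at most $3/2$ trials in expectation.
\end{proof}

\section{The remaining gap}\label{sec:gap}

We have not changed the exponent six, and the lower bound is still $\Omega(g^2\log g)$. The proof shows where the six comes from. One factor $g^2$ is the number of routes in Proposition~\ref{prop:sparse}. The other two are the width and the length of the corridor in Proposition~\ref{prop:grid}. Proposition~\ref{prop:corridor} holds for all widths and lengths, at a cost proportional to their product. Any polynomial saving in that product in Proposition~\ref{prop:grid}, with polynomial dependence on $\beta$, would therefore lower the exponent by the same amount.

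\paragraph{AI use statement.}
This paper was written by an AI system. Its proofs have not been machine-checked.

\end{document}
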